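# Virasoro Constraints as Null-Vector Decoupling Equations at Every Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kontsevich–Miwa transform turns the Virasoro constraints on the KP times into a level-two decoupling equation, and the constraints are known to imply the decoupling equations of higher levels. We prove the converse. For every central charge, every polynomial background and every non-zero degenerate Miwa weight, the decoupling equation at a single point is equivalent to the full set of constraints. We then find all differential equations in finitely many Miwa variables that can be derived from the constraints. For backgrounds of degree at least two, and outside a countable set of central charges $c\ge25$, they form the left ideal generated by the decoupling operators. In the KdV case, the Witten–Kontsevich tau function is characterized by a decoupling equation of any prescribed order $\ge2$. For $N$-KdV with $N\ge3$ and real non-zero weights, the Virasoro constraints give no closed equation.

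## 1 Introduction

Virasoro constraints are common to matrix models, topological gravity and intersection theory on moduli space [7, 8]. They form an infinite system in infinitely many times. Conformal field theory is governed instead by equations in the positions of finitely many fields, which express the decoupling of null vectors [9]. Semikhatov [1] connected the two through the substitution
$$t_k=\frac1k\sum_j n_jz_j^{-k}\tag{1.1}$$
of Miwa [10] and Kontsevich [8]. Let $Q$ be the background charge of the constraints. When $Q=1/n_i-2n_i$, their generating series at $z_i$ becomes a level-two decoupling equation. (This form of the condition is from [2] and replaces eq. (3.11) of [1].) Ref. [1] closes by asking how the higher null vectors arise.

One direction has since been understood. Gato-Rivera and Semikhatov [3] factorized decoupling operators of levels three and four through the Virasoro generators, and proposed an extension to the $(l,1)$ series. Manabe and Sułkowski [4] found that determinant insertions in $\beta$-ensembles obey equations of singular-vector form, and that closure of these equations selects the degenerate weights. The singular-vector form was proved for all $(r,s)$ in [5]. A recent derivation of the $(r,s)$ equations from Ward identities is given in [6].

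To our knowledge, two questions have remained open. The first is whether a higher decoupling equation gives back the constraints. At level two the decoupling expression is an invertible operator applied to the constraints. At higher levels it is a differential operator applied to them, and it might vanish for other reasons. The second question is whether the constraints imply further equations in the $z_j$, for instance ones that combine the constraints at several points.

We answer the first question affirmatively in Sect. 3, for all central charges (Theorem 1). In Sect. 4 we show that there are no further equations (Theorem 2), under hypotheses that admit every $c\le1$ and hence all minimal-model values. Sect. 5 treats the $N$-KdV reductions.

Both proofs use the work of Feigin and Fuchs [11]. Their product formula for singular vectors underlies the classical limit considered in [4]; here its first derivative is what matters. The second proof combines their use of Jantzen filtrations with the usual reduction of conformal blocks by level [16].

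## 2 Virasoro action on the times and on Fock modules

**2.1.** Fix complex numbers $Q$, $a_0$ and a polynomial $V$ with $V(0)=0$. The background $V$ specifies the point about which the times are expanded. Put
$$\xi(t,z)=V(z)+\sum_{k\ge1}t_kz^k,\qquad I_+(z)=\partial_z\xi,\qquad I_-(z)=\frac{a_0}z+\sum_{k\ge1}z^{-k-1}\frac\partial{\partial t_k}.\tag{2.1}$$
The modes of $I=I_++I_-=\sum a_kz^{-k-1}$ satisfy $[a_k,a_l]=k\delta_{k+l,0}$. The tensor
$$T(z)=\tfrac12:\!I(z)^2\!:-\tfrac Q2I'(z)=\sum_p\mathsf L_pz^{-p-2}\tag{2.2}$$
has central charge $c=1-3Q^2$. Let $T_-$ be its part with $p\ge-1$ and $T_+$ its part with $p\le-2$. The Virasoro constraints are
$$T_-(z)\,\tau=0.\tag{2.3}$$
Here $\tau$ may be any formal power series in the times; the KP equations will not be used. We write $A^{[k]}=\partial_z^kA/k!$.

**2.2.** Let $F_n=\mathbb C[a_{-1},a_{-2},\dots]v_n$ be the Fock module on which the zero mode is $-n$. Formula (2.2) defines Virasoro generators $L_p$ on it, and $v_n$ has dimension $h_n=n(n-Q)/2$. The vertex operator
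$$Y(v_n,z)=z^{-na_0}e^{-n\xi(t,z)}\exp\Big(n\sum_{k\ge1}\frac{z^{-k}}k\frac\partial{\partial t_k}\Big)\tag{2.4}$$
is understood to lower $a_0$ by $n$. For descendants,
$$Y(a_{-k_1-1}\cdots a_{-k_q-1}v_n,z)=\;:\!I^{[k_1]}\cdots I^{[k_q]}\,Y(v_n,z)\!:,\tag{2.5}$$
with $I_+$ placed on the left and $I_-$ on the right. The standard operator product [15]
$$T(x)Y(u,z)=\sum_pY(L_pu,z)(x-z)^{-p-2}\tag{2.6}$$
comes with the identities
$$Y(L_{-1}u,z)=\partial_zY(u,z),\qquad Y(L_{-k-2}u,z)=T_+^{[k]}(z)Y(u,z)+Y(u,z)T_-^{[k]}(z),\tag{2.7}$$
$$[\mathsf L_p,Y(v_n,z)]=\big(z^{p+1}\partial_z+(p+1)h_nz^p\big)Y(v_n,z).\tag{2.8}$$
These depend only on the commutation relations, so they hold for every $V$.

The transform (1.1) is a product of vertex operators. With $[z^{-1}]=(z^{-k}/k)_{k\ge1}$,
$$Z_\tau\equiv Y(v_{n_K},z_K)\cdots Y(v_{n_1},z_1)\tau=\prod_{i<j}(z_j-z_i)^{n_in_j}\prod_jz_j^{-n_ja_0}e^{-n_j\xi(t,z_j)}\;\tau\Big(t+\sum_jn_j[z_j^{-1}]\Big).\tag{2.9}$$

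**2.3.** Let $\nu_\pm$ be the roots of $2\nu^2+Q\nu-1=0$, so that $\nu_+\nu_-=-\frac12$. Define
$$n_{r,s}=(r-1)\nu_++(s-1)\nu_-,\qquad h_{r,s}=\tfrac12\big[(r\nu_++s\nu_-)^2-(\nu_++\nu_-)^2\big].\tag{2.10}$$
The weight $n_{r,s}$ has dimension $h_{r,s}$, and $h_{r,-s}=h_{r,s}+rs$. We use three known facts about the Verma modules $M(h)$ of central charge $c$.

(a) [11, 12] At each level $m$ there is, up to a factor, at most one singular vector, and its coefficient of $L_{-1}^m$ is non-zero. Every submodule is generated by singular vectors, the highest vector being counted as one. For $r,s\ge1$, the module $M(h_{r,s})$ has a singular vector at level $rs$. It is created by an operator $S_{r,s}=L_{-1}^{rs}+\dots$, which we write in the Poincaré–Birkhoff–Witt basis.

(b) [11, 13] Let $\sigma(x,y)$ be obtained from $S_{r,s}$ by the commutative substitution $L_{-1}\mapsto x$, $L_{-2}\mapsto y$, $L_{\le-3}\mapsto0$. Then
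$$\sigma(x,\tfrac12\gamma^2)=\prod_{i=0}^{r-1}\prod_{j=0}^{s-1}\big(x+(n_{r,s}-2i\nu_+-2j\nu_-)\gamma\big).\tag{2.11}$$

(c) [14] At level $m$, the homomorphism $\Gamma:M(h_n)\to F_n$ has determinant
$$\mathrm{const}\cdot\prod_{r,s\ge1,\ rs\le m}(n-n_{r,s})^{\pi(m-rs)},\tag{2.12}$$
where $\pi$ counts partitions and the constant is non-zero.

Call $n$ *degenerate* if $n=n_{r,s}$ for some $r,s\ge1$. We then choose such a label with the least product and put $\ell(n)=rs$, $S_n=S_{r,s}$. For other weights we put $\ell(n)=\infty$.

By (c), $\Gamma$ is an isomorphism below level $\ell(n)$ and has a kernel at that level. The lowest vector of the kernel is singular, so (a) gives
$$S_nv_n=0.\tag{2.13}$$
Minimality of the label also gives
$$i\nu_++j\nu_-\ne0\qquad\text{for }0\le i<r,\quad0\le j<s,\quad(i,j)\ne(0,0),\tag{2.14}$$
since otherwise $(r-i,s-j)$ would be a smaller label of $n$.

## 3 Miwa–Kontsevich transform at an arbitrary level

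**3.1.** For degenerate $n_i$, the decoupling operator $\mathsf D_i$ is obtained from $S_{n_i}$ by replacing $L_{-1}$ with $\partial/\partial z_i$ and $L_{-k-2}$ with
$$\mathcal L^{(i)}_{-k-2}=T_+^{[k]}(z_i)+\sum_{j\ne i}\Big[\frac{(k+1)h_{n_j}}{(z_j-z_i)^{k+2}}-\frac1{(z_j-z_i)^{k+1}}\frac\partial{\partial z_j}\Big].\tag{3.1}$$
For $V=0$ the first term vanishes at $t=0$, and $\mathsf D_i$ is the operator of [9]. Suppose in addition that $a_0=0$ and all weights equal $n=\nu_\pm$. Removing the prefactor of (2.9) then turns $\mathsf D_i$ into the master operator of [1, 2],
$$\frac{\partial^2}{\partial z_i^2}+2n^2\sum_{j\ne i}\frac1{z_j-z_i}\Big(\frac\partial{\partial z_j}-\frac\partial{\partial z_i}\Big).$$

We now fix a degenerate weight $n=n_1\ne0$, with $\ell=\ell(n)\ge2$, and absorb the other points into the times. For a word $X$ in the negative modes, let $\widehat X$ be the result of substituting $L_{-1}\mapsto\partial_z$ and $L_{-k-2}\mapsto T_+^{[k]}(z)$. Define
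$$\Phi_\tau(t,z)=\widehat S_n\,Y(v_n,z)\tau.\tag{3.2}$$
Summing (2.8) over $p\le-2$ gives
$$Y(v_{n'},w)\,T_+(z)=\Big(T_+(z)+\frac{h_{n'}}{(w-z)^2}-\frac1{w-z}\partial_w\Big)Y(v_{n'},w).$$
Therefore
$$\mathsf D_1Z_\tau=Y(v_{n_K},z_K)\cdots Y(v_{n_2},z_2)\,\Phi_\tau(t,z_1).\tag{3.3}$$

At $t=0$ the right-hand side is a non-zero factor times $\Phi_\tau\big(\sum_{j\ge2}n_j[z_j^{-1}],z_1\big)$. Its part of degree $m$ in $z_2^{-1},\dots,z_K^{-1}$ comes from a polynomial in $t_1,\dots,t_m$. If the $n_j$ are non-zero and $K>m$, the first $m$ sums $\sum_{j\ge2}n_jz_j^{-k}$ are algebraically independent, because their Jacobian is of Vandermonde type. So $\Phi_\tau=0$ holds exactly when $\mathsf D_1Z_\tau|_{t=0}=0$ for all $K$.

**3.2.** Put $W=T_-(z)\tau\in\mathbb C[[t,z^{-1}]]$. Applying (2.7) to the letters of a word $X$ from left to right, we obtain
$$Y(Xv_n,z)\tau-\widehat X\,Y(v_n,z)\tau=\sum_{X=X'L_{-k-2}X''}\widehat{X'}\;Y(X''v_n,z)\,W^{[k]}.\tag{3.4}$$
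The sum runs over the letters of $X$ other than $L_{-1}$. Writing $S_n=\sum_Xc_XX$ and using (2.13), we find
$$\Phi_\tau=-\sum_Xc_X\sum_{X=X'L_{-k-2}X''}\widehat{X'}\;Y(X''v_n,z)\,W^{[k]}.\tag{3.5}$$
Thus $W=0$ implies $\Phi_\tau=0$, which is the known direction [3, 4, 5].

The difficulty with the converse is visible at level three. With $\kappa=2\nu_+^2$ and $Y=Y(v_n,z)$,
$$S_{3,1}=L_{-1}^3-4\kappa L_{-2}L_{-1}+2\kappa(2\kappa-1)L_{-3},\qquad\Phi_\tau=4\kappa\,(\partial_zY)W-2\kappa(2\kappa-1)\,Y\partial_zW.$$
The condition $\Phi_\tau=0$ is a differential equation for $W$. We must show that it has no non-zero solution in $\mathbb C[[t,z^{-1}]]$.

**3.3.** Suppose first that $V\ne0$. Let $\gamma=gz^d$, with $g\ne0$ and $d\ge0$, be the leading term of $V'$. Give $t_k$ degree $k$ and $z$ degree $-1$.

Apart from the factor $z^{-na_0}e^{-nV(z)}$, which we do not count, each term of (3.5) is a series in $t$ and $z^{\pm1}$ whose degrees are bounded below. We call the least degree of such a series its *order*. Each coefficient is a finite sum, because $I_-$ and the shift in (2.4) act only on $\mathbb C[[t,z^{-1}]]$, while in $T_+$ each time multiplies finitely many derivatives.

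The current $I$ is $\gamma$, of degree $-d$, plus terms of higher degree. It follows that
$$\partial_z=-n\gamma+(\text{degree}>-d),\qquad T_+=\tfrac12\gamma^2+(\text{degree}>-2d),$$
where $-n\gamma$ comes from differentiating $e^{-nV}$. For $k\ge1$, the terms of $T_+^{[k]}$ have degree at least $k-2d>-(k+2)d$. Let $\sigma_X(x,y)$ be the image of a word $X$ of level $m$ under the substitution in (b). Then
$$\widehat X=\sigma_X(-n\gamma,\tfrac12\gamma^2)+(\text{degree}>-md).\tag{3.6}$$

Similarly, for $k\ge1$ the terms of $I^{[k]}$ have degree at least $k-d>-(k+1)d$. So only the coefficient of $a_{-1}^m$ in $Xv_n$ contributes to the leading part of $Y(Xv_n,z)$. Modulo the ideal generated by $a_{-2},a_{-3},\dots$, the modes $L_{-1}$, $L_{-2}$ and $L_{\le-3}$ act on $F_n$ as multiplication by $-na_{-1}$, $\frac12a_{-1}^2$ and $0$. Hence
$$Y(Xv_n,z)=\sigma_X(-n\gamma,\tfrac12\gamma^2)\,Y(v_n,z)+(\text{degree}>-md).\tag{3.7}$$

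Assume that $W\ne0$ has order $w$. A term of (3.5) containing $W^{[k]}$ has order at least
$$w+k-(\ell-k-2)d=w-(\ell-2)d+k(d+1).$$
Only $k=0$ can therefore contribute at order $w-(\ell-2)d$. Summing over the occurrences of $L_{-2}$ amounts to differentiating $\sigma$ with respect to $y$. By (3.6) and (3.7),
$$\Phi_\tau=-\frac{\partial\sigma}{\partial y}(-n\gamma,\tfrac12\gamma^2)\;Y(v_n,z)W+\big(\text{order}>w-(\ell-2)d\big).\tag{3.8}$$

At $x=-n\gamma$ the factor $i=j=0$ of (2.11) vanishes. Since $\partial_y=\gamma^{-1}\partial_\gamma$ at fixed $x$, we get
$$\frac{\partial\sigma}{\partial y}(-n\gamma,\tfrac12\gamma^2)=n\,\gamma^{\ell-2}\prod_{\substack{0\le i<r,\ 0\le j<s\\(i,j)\ne(0,0)}}(-2i\nu_+-2j\nu_-).\tag{3.9}$$
This is non-zero by (2.14). The operator $Y(v_n,z)$ preserves degrees. It is also injective, being an invertible shift followed by multiplication by an invertible series. So $Y(v_n,z)W$ has order exactly $w$, and (3.8) shows that $\Phi_\tau\ne0$.

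**3.4.** It remains to treat $V=0$. All the operators are then homogeneous. If $\Phi_\tau=0$, the same holds for each homogeneous component of $\tau$, so we may assume that $\tau$ is a polynomial.

In that case $e^{n\xi}\Phi_\tau$ is polynomial in $t_1$, and we may substitute $t_1\mapsto t_1+1$. This changes the background to $V=z$. By **3.3**, the polynomial $\tau(t_1+1,t_2,\dots)$ satisfies the constraints with that background. Substituting back gives (2.3) for $\tau$. We have proved the following.

**Theorem 1.** *Let $Q$, $a_0$ and $V$ be arbitrary. Let $n_1\ne0$ be degenerate, and let $n_2,n_3,\dots$ be any non-zero complex numbers. For $\tau\in\mathbb C[[t]]$ the following are equivalent:*

1. *$\mathsf L_p\tau=0$ for all $p\ge-1$;*
2. *$\Phi_\tau(t,z)=0$, an equation of order $\ell(n_1)$ in $z$;*
3. *the decoupling equation $\mathsf D_1Z_\tau|_{t=0}=0$ holds for every number $K$ of points.*

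The weight $n_1=0$ has to be excluded, since $\Phi_\tau$ then vanishes for every $\tau$.

## 4 In search of further equations

**4.1.** We now fix $K$ and arbitrary weights $n_1,\dots,n_K$. We assume that
$$V'=gz^d+\dots\ \text{ with }g\ne0,\ d\ge1,\qquad\nu_+/\nu_-\notin\mathbb Q_{>0}.\tag{4.1}$$
The second condition holds for all real $Q$. It excludes only $c=13+6(\rho+\rho^{-1})$ with $\rho$ positive and rational.

A vertical bar will mean that $t_k=0$ for $k\ge d$. The restriction $T_+(z)|$ is a first-order operator in $t_1,\dots,t_{d-1}$, so the $\mathsf D_i$ act on $Z_\tau|$. For a Gaussian background no times remain.

Let $\mathcal O$ be the ring of holomorphic functions of $z_1,\dots,z_K,t_1,\dots,t_{d-1}$ on a polydisc where the $z_j$ are distinct and non-zero. Let $\mathcal D$ be the ring of differential operators in these variables with coefficients in $\mathcal O$. Put
$$H=\mathcal O\otimes\mathbb C[\partial_{t_1},\partial_{t_2},\dots]\otimes F_{n_1}\otimes\dots\otimes F_{n_K}.$$
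For a polynomial $\tau$, define an $\mathcal O$-linear map on $H$ by
$$G(P\otimes u_1\otimes\dots\otimes u_K;\tau)=P\,Y(u_K,z_K)\cdots Y(u_1,z_1)\tau\,\big|.\tag{4.2}$$

By Wick's theorem, $G(u;\tau)$ is the prefactor of (2.9) times a derivative of $\tau$ at the Miwa point. That derivative is a polynomial in the commuting operators $\partial_{t_k}$ and $I_-^{[k]}(z_j)$. Its top part is obtained from that of $u$ by replacing $a_{-k-1}$ in the $j$-th factor with $I_-^{[k]}(z_j)$. Every such derivative therefore occurs.

These operators are linearly independent modulo constants. Indeed, the sequences $m\mapsto m^kz_j^{-m}$ are independent modulo finitely supported sequences. Consequently $G(u;\tau)=0$ for all polynomials $\tau$ implies $u=0$.

We call $D\in\mathcal D$ a *consequence of the constraints* if there is a finite identity
$$D\,Z_\tau|=\sum_{p\ge-1}G(u_p;\mathsf L_p\tau)+\sum_{i,k}G\big(u_{i,k};T_-^{[k]}(z_i)\tau\big),\qquad u_p,u_{i,k}\in H,\tag{4.3}$$
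valid for all polynomials $\tau$. Thus one may use the individual constraints, as well as their generating series and its derivatives at any Miwa point. One may differentiate these along any of the above directions and combine the results with arbitrary coefficients. Differentiating (4.3) with the help of (2.7) shows that the consequences form a left ideal of $\mathcal D$.

**4.2.** Let $f(x)$ be a rational function with poles only at the $z_j$ and at infinity. Write its expansions at these points as $\sum_pf_{j,p}(x-z_j)^{p+1}$ and $\sum_pf_{\infty,p}x^{p+1}$. Define
$$R(f)=\sum_{j,p}f_{j,p}L_p^{(j)}-\sum_pf_{\infty,p}\Lambda_p.\tag{4.4}$$
Here $L_p^{(j)}$ acts on $F_{n_j}$, and $\Lambda_pP=(P\mathsf L_p)|$, with the times moved to the left before restricting. Both sums are finite on any given vector. The central terms cancel by the residue theorem, so
$$[R(f_1),R(f_2)]=R(f_1'f_2-f_1f_2').\tag{4.5}$$
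By partial fractions, the operators
$$R_p=R(x^{p+1})\quad(p\ge-1),\qquad R_{i,k}=R\big((x-z_i)^{-k-1}\big)\quad(k\ge0)$$
span a Lie algebra over $\mathcal O$.

Insert $T(x)$ into (4.2), to the right of $P$. The result is rational in $x$. Its expansion at $z_j$ is given by (2.6), its expansion at infinity by the $\Lambda_p$, and its principal part at $0$ is $G(u;T_-(x)\tau)$. Multiplying by $f$ and summing the residues gives
$$G(R_pu;\tau)=-G(u;\mathsf L_p\tau),\qquad G(R_{i,k}u;\tau)=G\big(u;T_-^{[k]}(z_i)\tau\big).\tag{4.6}$$

Let $\mathcal R\subset H$ be the sum of the images of all $R_p$ and $R_{i,k}$. Let $v=1\otimes v_{n_1}\otimes\dots\otimes v_{n_K}$. For $D\in\mathcal D$, written with its coefficients on the left, define $Dv\in H$ by replacing $\partial/\partial z_j$ with $L_{-1}^{(j)}$. Then $DZ_\tau|=G(Dv;\tau)$. By (4.6) and the independence noted above,
$$D\text{ is a consequence of the constraints}\iff Dv\in\mathcal R.\tag{4.7}$$

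If $u$ differs from $v$ only in the factor $F_{n_i}$, the second identity in (4.6) reads
$$G(L^{(i)}_{-k-2}u;\tau)=\mathcal L^{(i)}_{-k-2}\,G(u;\tau)+G\big(u;T_-^{[k]}(z_i)\tau\big).$$
Iterating this and using (2.13) shows that each $\mathsf D_i$ is a consequence.

**4.3.** To exclude other consequences we need a property of Fock modules. Let $\mathfrak n$ be the span of $L_{-2},L_{-3},\dots$.

*The module $F_n$ is free over $U(\mathfrak n)$, with one generator $b_m$ at each level $m\ge0$. For $m<\ell(n)$ one can take $b_m=L_{-1}^mv_n$.*

To prove this, list all the labels $(r_i,s_i)$, $i\ge1$, of $n$ by increasing level $\ell_i=r_is_i$. Let $E_i\simeq M(h_{r_i,-s_i})$ be the submodule of $M=M(h_n)$ generated by the singular vector of level $\ell_i$. Put $E_0=M$ and $\ell_0=0$. Beyond the end of a finite list, put $E_i=0$ and $\ell_i=\infty$.

We first show that $E_{i+1}\subset E_i$. If $\nu_+/\nu_-$ is not rational, there is at most one label and nothing to prove. Otherwise (4.1) gives $\alpha\nu_++\beta\nu_-=0$ with coprime positive integers $\alpha,\beta$. Consecutive labels are then $(r,s)$ and $(r+\alpha,s+\beta)$.

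We have $h_{a,b}=h_{a+\alpha,b+\beta}$, and $M(h_{a,b})\supseteq M(h_{a,-b})$ for $a,b\ge0$. With $k=\lceil s/\beta\rceil$, it follows that
$$\begin{aligned}M(h_{r,-s})=M(h_{r+k\alpha,\,k\beta-s})&\supseteq M(h_{r+k\alpha,\,s-k\beta})=M(h_{r+(k+1)\alpha,\,s-(k-1)\beta})\\&\supseteq M(h_{r+(k+1)\alpha,\,(k-1)\beta-s})=M(h_{r+\alpha,\,-s-\beta}).\end{aligned}$$
Uniqueness of singular vectors now gives $E_{i+1}\subset E_i$.

Next deform $n$ to $n+\varepsilon$ and consider $\Gamma_\varepsilon$ over $\mathbb C[[\varepsilon]]$. Take all vectors $u(\varepsilon)$ for which $\Gamma_\varepsilon u(\varepsilon)$ is divisible by $\varepsilon^i$. Their values at $\varepsilon=0$ form a submodule $M^i\subset M$. The values of $\varepsilon^{-i}\Gamma_\varepsilon u(\varepsilon)$ at $\varepsilon=0$ form a submodule $F^i\subset F_n$. These are the Jantzen filtrations.

Put $\Gamma_\varepsilon$ in Smith normal form at each level. One sees that the $M^i$ decrease, that the $F^i$ increase and exhaust $F_n$, and that $F^i/F^{i-1}\simeq M^i/M^{i+1}$, with $F^{-1}=0$. The order of vanishing of (2.12) gives
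$$\sum_{i\ge1}\operatorname{ch}M^i=\sum_{i\ge1}\operatorname{ch}E_i.\tag{4.8}$$

Suppose that a subquotient $A/B$ of $M$ is irreducible of highest weight $h_n+m$. By (a), some singular vector lies in $A$ but not in $B$, and it must have level $m$. There is only one such vector. So this irreducible module has multiplicity one in the submodules containing that vector, and multiplicity zero in the others.

Characters determine multiplicities. Hence (4.8) says that each singular vector lies in equally many of the $M^i$ and of the $E_i$. Both chains decrease, so $M^i$ and $E_i$ contain the same singular vectors. By (a), $M^i=E_i$.

Thus $F_n$ has a filtration with quotients $E_i/E_{i+1}$. The space $E_i/\mathfrak nE_i$ is spanned by the powers of $L_{-1}$ applied to the highest vector. By (a), the image of $E_{i+1}$ contains all these vectors from level $\ell_{i+1}$ on. So the $i$-th quotient contributes to $F_n/\mathfrak nF_n$ only at levels $\ell_i\le m<\ell_{i+1}$, and at most one dimension at each.

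It follows that $F_n$ is generated over $U(\mathfrak n)$ by at most one vector per level. Since $\operatorname{ch}F_n=(1-q)^{-1}\operatorname{ch}U(\mathfrak n)$, where $q$ counts the level, there is exactly one generator per level and there are no relations. Finally, $\Gamma$ is an isomorphism below level $\ell(n)$, which permits the stated choice of $b_m$.

**4.4.** Filter $H$ as follows. Vectors of $F_{n_j}$ are counted by their level. The derivative $\partial_{t_k}$ counts $2k$ if $k\ge d$, and $0$ if $k<d$.

After restriction, $a_{-k}$ vanishes for $k>d+1$ and $a_{-d-1}=g$. From (2.2) we then read off two facts. For $p\le-2$, the operator $\Lambda_p$ does not raise the filtration. For $p\ge-1$, it is multiplication by $g\,\partial_{t_{p+d+1}}$ plus terms that raise the filtration by at most $2(p+d)$. Also, a function regular at $z_j$ raises the level in $F_{n_j}$ by at most one. Therefore
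$$R_p=-g\,\partial_{t_{p+d+1}}+\text{lower terms},\qquad R_{i,k}=L^{(i)}_{-k-2}+\text{lower terms}.\tag{4.9}$$

Let $\mathcal B$ be the $\mathcal O$-span of the vectors
$$\partial_{t_1}^{e_1}\cdots\partial_{t_{d-1}}^{e_{d-1}}\otimes b_{m_1}\otimes\dots\otimes b_{m_K}.\tag{4.10}$$
By **4.3**, the ordered monomials in the leading terms of (4.9), applied to the vectors (4.10), form an $\mathcal O$-basis of $H$. By triangularity, so do the ordered monomials in the $R_p$ and $R_{i,k}$ themselves. By (4.5), the basis vectors with a non-empty monomial span $\mathcal R$. Hence
$$H=\mathcal R\oplus\mathcal B.\tag{4.11}$$

Now let $D$ be a consequence of the constraints. Each $\mathsf D_i$ equals $(\partial/\partial z_i)^{\ell(n_i)}$ plus terms of lower total order, because the operators (3.1) are of first order. Subtracting left multiples of the $\mathsf D_i$, we reach a consequence $D'$ whose order in each $z_j$ is less than $\ell(n_j)$.

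The derivative monomials of $D'$ send $v$ to distinct vectors of the form (4.10). So $D'v\in\mathcal B\cap\mathcal R=0$, and all coefficients of $D'$ vanish. We arrive at the second result.

**Theorem 2.** *Assume (4.1). For any weights $n_1,\dots,n_K$, the consequences of the Virasoro constraints form the left ideal*
$$\sum_{i:\ n_i\ \mathrm{degenerate}}\mathcal D\,\mathsf D_i.$$
*In particular, if no weight is degenerate, there is no non-zero consequence.*

When $\deg V\le1$, as in [1], the constraint $\mathsf L_{-1}$ itself becomes a translation Ward identity (see [3]), so the statement must be adapted. Set all times to zero, drop the factor $\mathbb C[\partial_t]$ from $H$, and use only those $f$ that vanish at infinity. The $\Lambda_p$ with $p\le-2$ then act as scalars, and the proof is unchanged. It gives the same ideal for the *local* consequences, by which we mean those obtained from the second sum in (4.3) with $P=1$.

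## 5 Reduction to the $N$-KdV hierarchies

**5.1.** Put $Q=0$, omit the modes $a_k$ with $N\mid k$, and take $V=gz^{N+1}$ with $g\ne0$. Let $\zeta=z^N$ and $\omega=e^{2\pi i/N}$. Define currents by $I_a(\zeta)\,d\zeta=I(\omega^az)\,d(\omega^az)$ for $a=0,\dots,N-1$. They sum to zero and satisfy
$$I_a(\zeta)I_b(\zeta')\sim\frac{\delta_{ab}-1/N}{(\zeta-\zeta')^2}.$$
They are thus $N-1$ twisted bosons [15], with
$$T(\zeta)=\frac12\sum_a:\!I_a(\zeta)^2\!:+\frac{N^2-1}{24N\zeta^2}.\tag{5.1}$$
The modes of (5.1) are the generators (2.27) of [1], with the background included and with the constant in $\mathsf L_0$ required by $[\mathsf L_1,\mathsf L_{-1}]=2\mathsf L_0$.

The Miwa shift is the twisted vertex operator
$$Y(v_n,\zeta)=\zeta^{-h_n}e^{-n\xi(t,z)}\exp\Big(n\sum_{N\nmid k}\frac{z^{-k}}k\frac\partial{\partial t_k}\Big),\qquad h_n=\frac{N-1}{2N}n^2.\tag{5.2}$$
Now $v_n$ generates a Fock module of $N-1$ bosons. Descendants are defined by operator products with the $I_a$. They differ from (2.5) by contraction terms, in which $j$ units of level are replaced by a multiple of $\zeta^{-j}$. Equations (2.6)–(2.8) hold in the variable $\zeta$.

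Two points in Sect. 4 need checking. The first is the independence used in **4.1**. Normalize a linear relation among the annihilation parts of the $I_a^{[k]}(\zeta_j)$ so that its coefficients sum to zero over $a$. The resulting relation among the sequences $m^k(\omega^az_j)^{-m}$ then also holds for $N\mid m$. It is trivial because the points $\omega^az_j$ are distinct.

The second is the filtration in **4.4**. Let every $\partial_{t_k}$ count $2k$. The $\Lambda_p$ with $p\le-2$ again do not raise the filtration, and the leading term of $R_p$ is a non-zero multiple of $\partial_{t_{Np+N+1}}$. Thus (4.11) holds whenever the Fock modules are free over $U(\mathfrak n)$. The first factor in (4.10) is now a monomial in the $\partial_{t_k}$ with $k\not\equiv0,1\pmod N$. We take $\mathcal D$ to consist of operators in the $\zeta_j$.

**5.2.** For $N=2$ there is a single boson $\sqrt2I_0$, and the Fock module is $F_{n/\sqrt2}$ with $\nu_\pm=\pm1/\sqrt2$. The weight $n$ is therefore degenerate exactly when it is an integer, and its level is $|n|+1$. At $t=0$ the term $T_+$ in (3.1) is $\frac94g^2\zeta$.

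The argument of **3.3** applies with $\deg t_k=k/2$, $\deg\zeta=-1$, $\gamma=\sqrt2\,dV/d\zeta$ and $d=\frac12$. The contraction terms have higher degree than the leading ones. The argument of **3.1** applies as well, since the odd power sums also have a Vandermonde Jacobian.

Up to a factor and a rescaling of the times, the only formal solution of these constraints is the Witten–Kontsevich tau function [7, 8]. We conclude:

*For every non-zero integer $n$, the Witten–Kontsevich tau function is, up to a factor, the only formal solution of the equation $\Phi_\tau=0$ of order $|n|+1$. For arbitrary weights, the consequences of the KdV Virasoro constraints are generated by the decoupling operators at the points of integer weight.*

As a check, take $g=\frac23$, $n=2$, $K=1$ and $t=0$. The decoupling equation is $Z'''-4\zeta Z'+2Z=0$. It is solved by $\mathrm{Ai}'(\zeta)^2-\zeta\,\mathrm{Ai}(\zeta)^2$, which behaves as a multiple of $\zeta^{-1}e^{-4\zeta^{3/2}/3}$, as (5.2) requires.

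**5.3.** Let $N\ge3$, and let the weights be real and non-zero. Each Fock module is then unitary, with $c=N-1>1$ and $L_0>0$. It is an orthogonal sum of irreducible highest-weight modules, one of which is generated by $v_n$. These are Verma modules, since the Kac determinant has no zeros for $c>1$, $h>0$ [17].

The Fock module is therefore free over $U(\mathfrak n)$, and all the vectors $L_{-1}^mv_n$ can be included among its generators. Hence $Dv\in\mathcal B$ for every $D$, and (4.7) and (4.11) give:

*For $N\ge3$ and real non-zero weights, no non-zero differential operator in the $\zeta_j$ is a consequence of the $N$-KdV Virasoro constraints.*

For $g=0$ the same holds for local consequences. In particular, for $N\ge3$ and such weights, the reduced master operator (3.16) of [1] cannot be obtained by evaluating these constraints at the Miwa points.

## 6 Concluding remarks

**1.** It was suggested in [1] that higher null vectors might reflect higher symmetries of the constrained hierarchy. Theorem 1 shows that, for the transform (1.1), the decoupling equation of each non-zero degenerate weight carries exactly the information of the Virasoro constraints. It neither needs nor imposes additional $W$-constraints.

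**2.** Theorem 1 has no exceptional central charges. Theorem 2 leaves open the case $\nu_+/\nu_-\in\mathbb Q_{>0}$. There the labels of a weight lie on a line of negative slope, and our proof that the $E_i$ form a chain does not apply.

**3.** Theorem 2 concerns equations derivable in the sense of (4.3). A particular solution, such as an integral over finitely many eigenvalues, may satisfy further equations for reasons of its own. For $N\ge3$, the result of **5.3** suggests looking for analogues of both theorems with the full set of $W_N$ constraints.
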